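\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newcommand{\mc}{\textsc{Max-Cut}}
\newcommand{\nmc}{\textsc{Node-Max-Cut}}
\newcommand{\llmc}{\textsc{Local-Max-Cut}}
\newcommand{\llnmc}{\textsc{Local-Node-Max-Cut}}
\newcommand{\cf}{\textsc{Circuit-Flip}}
\newcommand{\paragr}[1]{\smallskip\noindent{\sffamily\bfseries #1}}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bf A Short Proof that Node-Max-Cut is PLS-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
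Node-Max-Cut is the special case of Max-Cut in which the vertices carry weights and an
edge $uv$ weighs $w_uw_v$. Fotakis, Kandiros, Lianeas, Mouzakis, Patsilinakos and
Skoulakis proved that finding a locally optimal cut is PLS-complete even in this case,
and deduced the hardness of equilibrium computation in weighted congestion games with
identity latencies. Their proof simulates Boolean circuits with five kinds of
interacting gadgets. We give a direct reduction from local Max-Cut. It keeps the input
graph, completes each edge to a triangle, and adds some vertices of degree two. Its
analysis consists of computing three weighted sums. The reduction is a bijection on local
optima, and it shows that the problem stays PLS-complete on graphs of bounded degree. An
appendix gives a short proof of the classical hardness of local Max-Cut, so that the main
theorem relies only on the PLS-completeness of Circuit-Flip.
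\end{abstract}

\section{Introduction}
\label{s:intro}

The class PLS of Johnson, Papadimitriou and Yannakakis \cite{JPY88} captures the task of
finding a local optimum when each single improvement can be found efficiently. Its first
complete problem was \cf{}. A much more convenient one, due to Sch\"affer and Yannakakis
\cite{SY91}, is \llmc{}: given a graph with edge weights, find a cut that cannot be made
heavier by moving one vertex.

Fotakis et al.\ \cite{FKLMPS} asked whether hardness survives when the edge weights have
the product form $w_uw_v$, and called this restriction \nmc{}. The question comes from
weighted congestion games, where a player puts the same load on every resource that she
uses. Likewise, a vertex in \nmc{} pushes all of its neighbors with the same force.
Reductions to \mc{} depend on tuning that force separately for each neighbor, and so they
do not carry over. The main theorem of \cite{FKLMPS} is that \llnmc{} is nevertheless
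PLS-complete. Its proof goes back to \cf{} and rebuilds the construction of \cite{SY91}
with vertex weights, using Leverage, Circuit Computing, Equality, Copy and Comparator
gadgets. We are not aware of any other proof.

\paragr{Contributions.}
We prove the same theorem (Theorem~\ref{t:main}) by showing that vertex weights can
simulate arbitrary edge weights, one edge at a time. All vertices of a \mc{} instance
receive the same large weight. Each edge then receives a slightly lighter
\emph{mediator}, adjacent to both endpoints. The mediator cancels most of the force that
one endpoint exerts on the other, and what remains is proportional to the original edge
weight. It cannot always do this for both endpoints at once. However, a simple
tie-breaking rule ensures that all the mediators around the \emph{first} vertex that
wants to move do it for that vertex, and this is all that a PLS reduction needs. The
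complete argument is in Section~\ref{s:main}.

The reduction keeps degrees bounded, which gives PLS-completeness for maximum degree $35$
(Corollary~\ref{c:degree}). It can also be composed with the reduction from \nmc{} to
congestion games in \cite[Theorem~2]{FKLMPS}. It then replaces the long part of the proof
that pure Nash equilibria are PLS-hard to compute in weighted multi-commodity network
games with identity latencies.

Our starting point is the theorem of \cite{SY91} for unrestricted edge weights. Since
\cite{FKLMPS} starts from \cf{}, one may ask whether we have only moved the work into
that citation. Appendix~\ref{s:appendix} therefore derives the theorem of \cite{SY91}
from \cf{} in three short steps. A reader who accepts the classical theorem can skip the
appendix.

\paragr{Related Work.}
Els\"asser and Tscheuschner \cite{ET11} proved that \llmc{} is PLS-complete for maximum
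degree five. Papp and Wattenhofer \cite{PW19} studied local search for \nmc{} under the
name of node-weighted minority processes, and gave exponential lower bounds on the number
of steps.

Two earlier ideas are close to our construction. One is to let a light subgraph observe
some vertices and break the ties of others. It is used with edge weights in \cite{ET11},
building on Monien and Tscheuschner \cite{MT10}. The other is to pass a weak signal to a
heavy vertex without a strong reaction on the sender, which is the purpose of the
Leverage gadget of \cite{FKLMPS}. In our graph a single vertex of degree two does this.
The sources of the tools used in the appendix are given there.

\section{Basic Definitions and Notation}
\label{s:prelim}

\paragr{PLS Reductions and Completeness.}
A local search problem is in PLS if its solutions have polynomial length and, in
polynomial time, one can produce a solution, recognize and evaluate solutions, and find a
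better neighbor of a solution whenever there is one. A \emph{PLS reduction} from $L$ to
$L'$ consists of two polynomial-time maps. The first turns an instance $I$ of $L$ into an
instance $I'$ of $L'$. The second turns solutions of $I'$ into solutions of $I$, and
sends local optima to local optima. A problem in PLS is \emph{PLS-complete} if all
problems in PLS reduce to it.

\paragr{Cuts.}
Graphs are simple and have at least one edge, and weights are positive integers written
in binary. A cut assigns a sign $\pm1$ to each vertex, and its weight is the total weight
of the edges whose endpoints have different signs. It is a \emph{local optimum} if no
flip of a single sign increases its weight. We allow the two constant assignments as
cuts. They have weight zero, so allowing them does not change the set of local optima.

\paragr{Max-Cut.}
In \llmc{} we seek a local optimum of a graph $H(V,A)$ with edge weights $c_{uv}$. We
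write $N(u)$ for the neighborhood of $u$ in $H$. For a cut $x$, let
\[
  h_u=\sum_{t\in N(u)}c_{ut}\,x_t .
\]
Flipping $u$ changes the weight of $x$ by the integer $x_uh_u$. We call $u$
\emph{unhappy} if $x_uh_u\ge1$, and \emph{happy} if $x_uh_u\le0$. Thus $x$ is a local
optimum exactly when all vertices are happy.

\begin{theorem}[Sch\"affer and Yannakakis \cite{SY91}; see also Appendix~\ref{s:appendix}]
\label{t:SY}
\llmc{} is PLS-complete.
\end{theorem}

\paragr{Node-Max-Cut.}
In \llnmc{} we seek a local optimum of a graph $G$ with vertex weights $w(v)$, where the
edge $uv$ weighs $w(u)w(v)$. Using a signed version of a notion from \cite{FKLMPS}, we
define the \emph{bias} of a vertex $v$ in a cut $s$ as
\[
  \beta(v)=\sum_{u\text{ adjacent to }v\text{ in }G}w(u)\,s(u).
\]
Flipping $v$ changes the weight of $s$ by $w(v)s(v)\beta(v)$. We call $v$ \emph{stable}
if $s(v)\beta(v)\le0$, so $s$ is a local optimum exactly when all vertices are stable. A
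vertex with nonzero bias is stable if and only if its sign is opposite to that of its
bias. Throughout, ``happy'' refers to $H$ and ``stable'' refers to $G$.

\section{PLS-Completeness of Node-Max-Cut}
\label{s:main}

\begin{theorem}[{\cite[Theorem~4]{FKLMPS}}]
\label{t:main}
\llnmc{} is PLS-complete.
\end{theorem}

We reduce from \llmc{}. Let $H(V,A)$ be an instance with $V=\{1,\dots,n\}$ and edge
weights $c_{uv}$.

\paragr{The Construction.}
The graph $G$ contains all vertices and edges of $H$. For every edge $uv\in A$ with
$u<v$, it also contains (see Figure~\ref{f:gadget})
\begin{itemize}
  \item a \emph{mediator} $a_{uv}$, adjacent to $u$ and $v$; and
  \item for every $t\in N(u)$, including $t=v$, a \emph{probe} $b_{uv,t}$, adjacent to
        $a_{uv}$ and $t$.
\end{itemize}
The probes have weights
\[
  w(b_{uv,t})=2c_{ut}\quad\text{for }t\ne v,\qquad\qquad w(b_{uv,v})=2c_{uv}+1 .
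\]
Let $K$ be one more than the total weight of all probes in $G$, and let
$W=K(1+\max_{e\in A}c_e)$. The remaining weights are
\[
  w(v)=W\quad\text{for }v\in V,\qquad\qquad w(a_{uv})=W-Kc_{uv}.
\]
Note that $0<w(a_{uv})<W$ and $K<W$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  orig/.style={circle,draw,very thick,minimum size=9mm},
  aux/.style={circle,draw,minimum size=10mm,inner sep=1pt}]
\node[orig,label=below:{$W$}] (t) at (-3.4,0) {$t$};
\node[orig,label=below:{$W$}] (u) at (0,0) {$u$};
\node[orig,label=below:{$W$}] (v) at (3.4,0) {$v$};
\node[aux,fill=black!12,label=above:{$W-Kc_{uv}$}] (a) at (1.7,1.7) {$a_{uv}$};
\node[aux,label=above:{$2c_{ut}$}] (bt) at (-1.7,1.7) {$b_{uv,t}$};
\node[aux,label=above:{$2c_{uv}+1$}] (bv) at (5.1,1.7) {$b_{uv,v}$};
\draw[very thick] (t)--(u) (u)--(v);
\draw (u)--(a) (a)--(v) (t)--(bt) (bt)--(a) (a)--(bv) (bv)--(v);
\end{tikzpicture}
\caption{The vertices added for an edge $uv$ with $u<v$, and their weights. The bold part
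belongs to $H$. There is one probe for each neighbor of $u$ in $H$.}
\label{f:gadget}
\end{figure}

\paragr{Correctness.}
Let $s$ be a cut of $G$, and let $x$ be its restriction to $V$. If the mediator of an
edge $rt$ has sign $-x_t$, then $t$ and this mediator together contribute
\begin{equation}\label{e:serve}
  Wx_t-(W-Kc_{rt})\,x_t=Kc_{rt}\,x_t
\end{equation}
to the bias of $r$. This is $K$ times the contribution of $t$ to $h_r$, and we then say
that the mediator \emph{serves} $r$. The first lemma says that a mediator serves its
smaller endpoint if that endpoint is unhappy, and serves its larger endpoint otherwise.

\begin{lemma}\label{l:aux}
All probes and mediators are stable if and only if, for all $uv\in A$ with $u<v$ and all
$t\in N(u)$,
\[
  s(b_{uv,t})=-x_t
  \qquad\text{and}\qquad
  s(a_{uv})=
  \begin{cases}
    -x_v & \text{if $u$ is unhappy,}\\
    -x_u & \text{if $u$ is happy.}
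  \end{cases}
\]
\end{lemma}

\begin{proof}
The bias of $b_{uv,t}$ is $Wx_t+w(a_{uv})s(a_{uv})$, which has sign $x_t$ because
$w(a_{uv})<W$. So this probe is stable if and only if its sign is $-x_t$. When all probes
have these signs,
\[
  \beta(a_{uv})=W(x_u+x_v)-(2h_u+x_v).
\]
The term $2h_u+x_v$ is a signed sum of probe weights, so its absolute value is less than
$W$. Hence, if $x_u=x_v$, the bias has their common sign, and both cases of the formula
prescribe the opposite one. If $x_u=-x_v$, the bias equals $x_u(1-2x_uh_u)$. This has
sign $-x_u=x_v$ if $u$ is unhappy, and sign $x_u$ if $u$ is happy.
\end{proof}

\begin{lemma}\label{l:sound}
If $s$ is a local optimum of $G$, then $x$ is a local optimum of $H$.
\end{lemma}

\begin{proof}
Otherwise, let $r$ be the smallest unhappy vertex, and consider any $t\in N(r)$. If
$r<t$, the smaller endpoint of the edge $rt$ is $r$, which is unhappy. If $t<r$, the
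smaller endpoint is $t$, which is happy. In both cases, Lemma~\ref{l:aux} gives the
mediator of $rt$ the sign $-x_t$, so it serves $r$.

The neighbors of $r$ in $G$ are the vertices $t\in N(r)$, the mediators of the edges
$rt$, and some probes. Summing \eqref{e:serve} over $t$ gives $\beta(r)=Kh_r+\rho$, where
the contribution $\rho$ of the probes satisfies $|\rho|<K$. Since $x_rh_r\ge1$, we obtain
\[
  x_r\,\beta(r)\ge K-|\rho|>0 .
\]
Thus $r$ is not stable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The problem is in PLS, being a special case of \llmc{}. The graph $G$ has at most
$n+n|A|$ vertices, and its weights have polynomially many bits, so it can be built in
polynomial time. By Lemma~\ref{l:sound}, the maps $H\mapsto G$ and $s\mapsto x$ form a
PLS reduction. Hardness follows from Theorem~\ref{t:SY}.
\end{proof}

\paragr{Further Properties.}
The construction is local, and so it also gives a stronger statement.

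\begin{corollary}\label{c:degree}
\llnmc{} is PLS-complete on graphs of maximum degree at most $35$.
\end{corollary}

\begin{proof}
\llmc{} is PLS-complete on graphs of maximum degree five \cite{ET11}. For such a graph
$H$, probes have degree $2$ and mediators have degree at most $7$. A vertex $t\in V$ is
adjacent to at most $5$ vertices of $V$ and $5$ mediators. It is adjacent to at most $25$
probes, because a probe $b_{uv,t}$ has $u\in N(t)$ and $v\in N(u)$.
\end{proof}

\begin{remark}
The map $s\mapsto x$ is a bijection between the local optima of $G$ and those of $H$.
Indeed, by Lemma~\ref{l:aux}, a local optimum $x$ of $H$ has exactly one extension in
which all probes and mediators are stable. Consider $r\in V$ in this extension. Each
adjacent probe, and each adjacent mediator that does not serve $r$, has sign $-x_r$. Its
contribution to $x_r\beta(r)$ is therefore as small as possible. Hence
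$x_r\beta(r)\le Kx_rh_r\le0$, and $r$ is stable as well.
\end{remark}

\section{Conclusions and Future Work}
\label{s:concl}

Product weights can simulate arbitrary edge weights in local search, because the
simulation has to be accurate only at one improving vertex. Two questions remain. We have
not tried to optimize the degree in Corollary~\ref{c:degree}, and it would be interesting
to know the smallest degree for which \llnmc{} is PLS-complete. Also, our analysis
concerns local optima and not the paths that lead to them. The reduction of \cite{FKLMPS}
is not tight in the sense of \cite{SY91}, and we do not claim tightness for ours. Can
mediators be used to obtain a tight reduction?

\appendix

\section{The Proof of Theorem~\ref{t:SY}}
\label{s:appendix}

In \cf{} we are given a Boolean circuit $C$, whose output $C(y)$ is read as a binary
number. We seek an input $y$ such that no flip of one bit increases $C(y)$. This problem
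is PLS-complete \cite{JPY88}. We reduce it to the local maximization of cubic
polynomials, then to that of certain quadratic polynomials, and finally to \llmc{}.

The ingredients are known. Two copies of a circuit and a flag, with the gates checked in
order of priority, go back to Krentel \cite{Kre89,Kre90} and to \cite{SY91}; see
\cite{ST25} for lexicographic objectives. The identities that lower the degree are
standard \cite{KZ04,FD05}. Breaking ties with a light circuit comes from
\cite{MT10,ET11}.

In this appendix, variables take values in $\{0,1\}$, polynomials are multilinear with
integer coefficients, and local maxima are taken with respect to single flips. A
\emph{cut polynomial} is a polynomial of degree at most two with no positive quadratic
coefficient. An example is the Hamming distance
$\dist(y,z)=\sum_i(y_i+z_i-2y_iz_i)$.

\paragr{Priorities.}
Given polynomials $f_1,\dots,f_k$, let $B$ be the sum of the absolute values of all their
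coefficients, and put
\[
  \lex(f_1,\dots,f_k)=\sum_{i=1}^k(2B+1)^{k-i}f_i .
\]
Each $f_i$ takes integer values in $[-B,B]$. So comparing two values of this polynomial
amounts to comparing the tuples $(f_1,\dots,f_k)$ lexicographically.

\paragr{Gate Errors.}
Consider a circuit of NOR gates, with one variable for each input and each gate. For a
gate $g$ with inputs $p,q$ (possibly equal), let
\[
  P_g=1-p-q-g+pq+2pg+2qg .
\]
For $p+q=0,1,2$ this equals $1-g$, $g$, $3g$, respectively. So $P_g=0$ if the gate is
correct, and $1\le P_g\le3$ otherwise. List the gates as $g_1,\dots,g_N$ in topological
order, and let $\err=\sum_k4^{N-k}P_{g_k}$. Then $-\err$ is a cut polynomial, and
$\err=0$ exactly when all gates are correct. Moreover,
\begin{equation}\label{e:err}
  \text{if $\err\ne0$, then flipping some gate variable decreases $\err$.}
\end{equation}
Indeed, flipping an incorrect gate $g_k$ lowers its own term by at least $4^{N-k}$. It
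leaves the earlier terms unchanged, and raises the later ones by at most
$3\sum_{j>k}4^{N-j}<4^{N-k}$ in total.

\begin{lemma}\label{l:cubic}
\cf{} is PLS-reducible to finding a local maximum of a polynomial of degree at most
three.
\end{lemma}

\begin{proof}
From $C$, build a NOR circuit that on input $y$ outputs both $C(y)$ and a better neighbor
of $y$ (or $y$ itself, if there is none). Let $X$ and $Y$ be two disjoint sets of
variables for this circuit. Write $\inp(X)$ for the input variables in $X$, $\val(X)$ for
the linear form that reads the first output as a number, and $\nxt(X)$ for the variables
of the second output. With one more variable $f$, define
\begin{align*}
  U(X,Y)&=\lex\bigl(-\err(X),\ \val(X),\ -\dist(\inp(Y),\nxt(X)),\ -\err(Y)\bigr),\\
  F&=f\cdot U(X,Y)+(1-f)\cdot U(Y,X).
\end{align*}
Then $F$ has degree at most three. Consider a local maximum, and assume by symmetry that
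$f=1$. By \eqref{e:err}, $\err(X)=0$. The variables of $Y$ do not occur in the first two
entries of $U(X,Y)$, so $\inp(Y)=\nxt(X)$. The gates of $Y$ occur only in the last entry,
so $\err(Y)=0$, again by \eqref{e:err}. Finally, flipping $f$ does not increase $F$, so
$\val(Y)\le\val(X)$. Both copies compute correctly, so this says that
$C(\nxt(X))\le C(\inp(X))$. Hence $\inp(X)$ has no better neighbor.
\end{proof}

\begin{lemma}\label{l:quadratic}
Finding a local maximum of a polynomial $F$ of degree at most three is PLS-reducible to
finding a local maximum of a cut polynomial.
\end{lemma}

\begin{proof}
Write $t^+=\max(t,0)$. For $p,q,r\in\{0,1\}$ we have
\begin{align*}
  pq&=(1-p-q)^++p+q-1,\\
  pqr&=(2-p-q-r)^++p+q+r-2,\\
  -pqr&=(1-p-q-r)^++p+q+r-1-pq-pr-qr .
\end{align*}
Apply positive multiples of these identities to the cubic terms and to the positive
quadratic terms of $F$. This gives
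\[
  F(x)=Q_0(x)+\sum_j\gamma_j\,\ell_j(x)^+ ,
\]
where $Q_0$ is a cut polynomial, the $\gamma_j$ are positive integers, and each $\ell_j$
is an integer minus a sum of distinct variables. With new variables $a_j$, define the cut
polynomial
\[
  R(x,a)=Q_0(x)+\sum_j\gamma_j\,a_j\,\ell_j(x).
\]

Let $x^*$ be the first neighbor of $x$ with a larger value of $F$, or $x$ itself if there
is none. Put $\alpha_j(x)=1$ if $\ell_j(x)+\ell_j(x^*)>0$, and $\alpha_j(x)=0$ otherwise.
The integers $\ell_j(x)$ and $\ell_j(x^*)$ differ by at most one, so it cannot happen
that one is positive and the other negative. Therefore
\begin{equation}\label{e:both}
  \alpha_j(x)\,\ell_j(x)=\ell_j(x)^+
  \qquad\text{and}\qquad
  \alpha_j(x)\,\ell_j(x^*)=\ell_j(x^*)^+ .
\end{equation}
The bits $\alpha_j(x)$ can be computed from $F$ and $x$ in polynomial time. So we can
build, in polynomial time, a NOR circuit with input $x$ whose output gates $o_j$ compute
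$1-\alpha_j(x)$. Let $Z$ be its gate variables. The reduction outputs the cut polynomial
\[
  Q(x,a,Z)=\lex\bigl(R(x,a),\ -\err(x,Z),\ \dist(a,o)\bigr).
\]

Consider a local maximum of $Q$. The gates do not occur in $R$, so \eqref{e:err} gives
$\err(x,Z)=0$, and hence $o_j=1-\alpha_j(x)$. Suppose that $a_j\ne\alpha_j(x)$ for some
$j$. Flipping $a_j$ does not decrease $R$, by \eqref{e:both}. It leaves $\err$ unchanged
and increases $\dist(a,o)$, so it increases $Q$, which is impossible. Thus $a=\alpha(x)$,
and \eqref{e:both} gives $R(x,a)=F(x)$ and $R(x^*,a)=F(x^*)$. If $x^*\ne x$, the flip
from $x$ to $x^*$ would increase $R$, and hence $Q$. So $x$ is a local maximum of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:SY}]
Membership in PLS is clear. By Lemmas~\ref{l:cubic} and~\ref{l:quadratic}, it remains to
express a cut polynomial $Q(x)$ as the weight of a cut. Since
$-2x_ix_j=|x_i-x_j|-x_i-x_j$, we can write
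\[
  2Q(x)=\sum_{i<j}c_{ij}\,|x_i-x_j|+\sum_id_ix_i+\text{constant},
\]
with integers $c_{ij}\ge0$ and $d_i$. Take one vertex for each variable, and two more
vertices $z_0$ and $z_1$. Join $i$ to $j$ with weight $c_{ij}$ if $c_{ij}>0$. Join $i$ to
$z_0$ with weight $d_i$ if $d_i>0$, and to $z_1$ with weight $-d_i$ if $d_i<0$. Finally,
join $z_0$ to $z_1$ by an edge heavier than all other edges together.

Every locally optimal cut separates $z_0$ from $z_1$, since otherwise flipping $z_0$
improves it. For a cut that separates them, let $x_i=0$ if $i$ is on the side of $z_0$,
and $x_i=1$ otherwise. The weight of the cut is then $2Q(x)$ plus a constant. Hence a
locally optimal cut yields a local maximum of $Q$.
\end{proof}

\end{document}
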